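\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Symplectic log Kodaira dimension $-\infty$, the Torelli problem and cyclotomic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Torelli problem for symplectic divisors of log Kodaira dimension $-\infty$ in closed symplectic $4$-manifolds, with no assumption on connectedness or area. The divisors homologous to a given one fall into exactly one, two or four classes under homologically trivial symplectomorphisms. There is more than one class precisely when the divisor contains one of five explicit configurations, and the missing invariant is then a root of unity of order $3$, $4$, $5$ or $6$. This settles, in a corrected form, an expectation of Li and Ning, who treated minimal resolutions of weighted projective planes.
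\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A \emph{symplectic divisor} $D=\bigcup D_i$ in a closed symplectic $4$-manifold $(X,\omega)$ is a finite union of embedded symplectic surfaces meeting positively and $\omega$-orthogonally in double points. Our divisors have labeled components and may be disconnected or empty. We use the same letter for a divisor and its homology class. We write $K$ for the canonical class and $\cE$ for the set of symplectic exceptional classes.

Call $D'\subseteq(X,\omega)$ \emph{homologous} to $D$ if $[D_i']=[D_i]$ for all $i$. Let $N(D)$ be the number of orbits of such divisors under the group $\mathrm{Symp}_h(X,\omega)$ of symplectomorphisms acting trivially on $H_2(X;\Z)$. The Torelli problem asks whether $N(D)=1$.

The answer is yes for negative sections of rational ruled surfaces \cite{AM} and for log Calabi--Yau divisors \cite{LMak,LMN}. Li and Ning studied divisors with $[\omega]\cdot(K+D)<0$, and showed that the connected ones are affine-ruled \cite{LN25}. In \cite{LN26} they turned to disconnected divisors and proved a Torelli theorem for the three Hirzebruch--Jung strings in the minimal resolution of $\mathbb{CP}(a,b,c)$. They expected such a theorem for more general divisors of log Kodaira dimension $-\infty$ \cite[end of Section 4]{LN26}. We use the following version of their hypothesis, which does not restrict the area of $D$.

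\begin{definition}\label{def:kappa}
A pair $(X,\omega,D)$ with $X$ rational or ruled has \emph{log Kodaira dimension $\kappa=-\infty$} if there is a class $\alpha\in H^2(X;\mathbb R)$ such that
\[
\alpha^2\ge0,\quad \alpha\cdot[\omega]>0,\quad \alpha\cdot e\ge0\ \ (e\in\cE),\quad \alpha\cdot D_i\ge0\ \ (\text{all } i),\quad \alpha\cdot(K+D)<0 .
\]
\end{definition}

Every pair with $[\omega]\cdot(K+D)<0$ qualifies: take $\alpha=[\omega]$, and note that $X$ is rational or ruled by the theorem of Liu and Ohta--Ono. The minimal resolution of every log del Pezzo surface also qualifies, with $\alpha$ the pullback of the anticanonical class. The condition passes to subdivisors.

\subsection{Cyclotomic pairs}
A class $e\in\cE$ is \emph{admissible} for $D$ if $e\cdot D_i\ge0$ for all $i$ and either $e\cdot D\le1$, or $e\cdot D=2$ and $e$ pairs to $1$ with each of two disjoint components. Blowing down a sphere in such a class is an \emph{admissible blowdown}. The inverse operation, an \emph{admissible blowup}, replaces $D$ by its proper transform. Its center can be any point, except a common point of two components that meet more than once.

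As in \cite{LN26}, a divisor is \emph{full} if it has $b_2^-(X)$ components. We write $[b_1,\dots,b_j]$ for a string of spheres of squares $-b_1,\dots,-b_j$, and use Dynkin symbols for configurations of $(-2)$-spheres.

\begin{definition}\label{def:cyc}
A pair with $X$ rational is \emph{cyclotomic} if $D=R\sqcup T$ is full, $-K-T\in\cE$, and $R,T$ are as in a row of the following table.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&R&T&b_2^-(X)&d&n\\ \hline
\cZ_3&3A_2&[2,2]&8&3&3\\
\cZ_4&A_1+2A_3&[2,3]&9&2&4\\
\cZ_5&2A_4&[2,4]&10&1&5\\
\cZ_6&A_1+A_2+A_5&[2,4]&10&1&6\\
\cZ_5^+&2A_4&[3]&9&1&5
\end{array}
\]
A divisor $D$ \emph{contains} one of these types if, for some subdivisor $D_0\subseteq D$, admissible blowups and blowdowns turn $(X,D_0)$ into a pair of that type.
\end{definition}

These pairs come from a weak del Pezzo surface of degree $d$, with $(-2)$-curves $R$ and a nodal anticanonical curve. One blows up the node and, in the first four rows, blows up once more on one of the two branches. The loop in the nodal curve generates $H_1(X\setminus R)\cong\Z/n$. The homology classes of the components do not determine which generator it is.

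\subsection{Main Results}

\begin{theorem}[Torelli Theorem]\label{thm:main}
Let $(X,\omega,D)$ have $\kappa=-\infty$. Then
\[
N(D)=\begin{cases}
4&\text{if $D$ contains $\cZ_5$},\\
2&\text{if $D$ contains $\cZ_3$, $\cZ_4$, $\cZ_6$ or $\cZ_5^+$, but not $\cZ_5$},\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In particular, the ambiguity is bounded independently of $b_2(X)$, of the number of components and of their self-intersections.

\begin{corollary}\label{cor:yes}
Suppose $[\omega]\cdot(K+D)<0$. Then $N(D)=1$ if $D$ is connected, if $D$ has at most seven components, or if $X$ is irrational.
\end{corollary}

On the other hand, the theorem of \cite{LN26} does not extend to all full unions of three strings.

\begin{corollary}\label{cor:no}
There are two homologous full divisors with $[\omega]\cdot(K+D)<0$, each a disjoint union of three Hirzebruch--Jung strings, that are not related by any symplectomorphism. There are also homologous, non-symplectomorphic divisors with $[\omega]\cdot(K+D)<0$ and simply connected complements.
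\end{corollary}

\begin{remark}
If $X$ is rational, $[\omega]\cdot K<0$ and there is no Lagrangian sphere, then $\mathrm{Symp}_h(X,\omega)$ is connected \cite{LLW}. Theorem \ref{thm:main} then counts Hamiltonian isotopy classes of divisors.
\end{remark}

The proof rests on a structure theorem. Call a spherical component of $D$ \emph{free} if it acquires square $-1$ after some sequence of admissible blowups and blowdowns. We will see that deleting a free component does not change $N(D)$.

\begin{theorem}\label{thm:structure}
Let $(X,\omega,D)$ have $\kappa=-\infty$, with $X$ rational and $D\ne\varnothing$. If $D$ has no free component, then admissible blowdowns turn the pair into a cyclotomic pair.
\end{theorem}

Several ideas come from earlier work. Birational reduction of symplectic uniqueness problems is used in \cite{LMak,GoS,LN25}. The study of a curve of minimal degree through adjoint classes is due to D.-Q.~Zhang and Gurjar--Zhang \cite{Z88,GZ}. Complex surfaces obtained from nodal anticanonical curves as above appear in the classification of log del Pezzo surfaces \cite{KM,PP}. Our invariant is the torsion part of Looijenga's period point \cite{Lo}, and resembles the linking invariant of \cite{AFG}. The classification in \cite{KM} uses an orbifold Bogomolov--Miyaoka--Yau inequality, whose symplectic version is posed as a question in \cite{JP}. We use covering spaces instead, in the spirit of \cite{RS}. No classification of log del Pezzo surfaces is assumed.

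\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the tools and treats affine-ruled pairs. Section \ref{sec:full} reduces Theorem \ref{thm:structure} to full negative definite divisors. Section \ref{sec:min} proves it by examining an exceptional sphere of minimal degree. Section \ref{sec:count} counts cyclotomic pairs and deduces the other results.

\section{Preliminaries on symplectic divisors}\label{sec:prelim}

Throughout, $X$ is rational or ruled. Positive transverse intersections can be made orthogonal by a small isotopy, also in families \cite[Lemma 2.3]{Go}. We do so without comment.

\subsection{Pseudoholomorphic curves}
Let $J$ be generic among tame almost complex structures making $D$ holomorphic. A \emph{curve} is an irreducible $J$-curve, and a \emph{$(-1)$-curve} is an embedded $J$-sphere of square $-1$. A class is \emph{effective} if it is a sum of curves, possibly empty. It is \emph{nef} if it is non-negative on all curves. We use four standard facts.

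\begin{enumerate}[label=(J\arabic*)]
\item A curve not in $D$ has non-negative square or is a $(-1)$-curve. Indeed, for a simple curve $C$ of genus $g$, non-negativity of the index and adjunction give $C^2\ge g-1$. The $(-1)$-curves not in $D$ are transverse to $D$ and miss its nodes, since failure has real codimension two \cite[Section 6]{CM}. Both statements hold along generic paths of $J$ too.
\item Let $X$ be rational. If $G\ne0$ is effective and $G\cdot(K+G)\ge0$, then $K+G$ is effective. So are large multiples of integral classes in the open forward cone. This is wall crossing together with Taubes' theorem \cite{T,LL}. Hence the nef classes are the classes of the closed forward cone that are non-negative on $\cE$ and on all $D_i$.
\item Every class in the closed cone of curves is a non-negative combination of a class of that cone on which $K\ge0$ and of extremal rational curves. If $b_2(X)\ge3$, these curves are $(-1)$-curves \cite[Theorem 1.1]{Z17}.
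\item Let $F$ be a \emph{fiber class}: a nef integral class with $F^2=0$ and $K\cdot F=-2$ if $X$ is rational, and the class of the ruling otherwise. The $J$-holomorphic representatives of $F$ form a ruling. Its singular fibers are trees obtained from a smooth fiber by blowups, and every curve orthogonal to $F$ lies in a fiber \cite{LZ,Z21}. Each fiber with $j$ components contributes $j-1$ to $b_2(X)-2$.
\end{enumerate}

The inequality in (J2) holds for a cycle of spheres. It also holds for
\begin{equation}\label{eq:triple}
G=2E+C_1+C_2+C_3,
\end{equation}
where $E$ is a $(-1)$-curve meeting each of three distinct spheres $C_i$.

In a singular fiber made of $(-1)$- and $(-2)$-spheres, the multiplicities of the $(-1)$-curves add up to $2$. So the fiber is either a reduced chain $[1,2,\dots,2,1]$, possibly $[1,1]$, or has a single $(-1)$-curve, of multiplicity two. In the second case that curve meets two other components only if the fiber is $[2,1,2]$.

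\subsection{Deformation classes and free components}
Consider pairs $(X',\omega',D')$ marked by an isometry $H_2(X')\to H_2(X)$ that preserves $K$, $\cE$, the forward cone and the classes of the components. Let $\M(X,D)$ be the set of these, up to deformation and marked symplectomorphism.

\begin{lemma}\label{lem:delete}
Let $e\in\cE$ satisfy $e\cdot D_i\ge0$ for all $i$. Then $e$ is the class of a $(-1)$-curve $E$, and forgetting $E$ gives a bijection $\M(X,D\cup E)\to\M(X,D)$.
\end{lemma}
\begin{proof}
The class $e$ is effective. Since $e^2<0$, a representative has a component $C$ with $e\cdot C<0$. This $C$ is not in $D$ and has negative square, so it is a $(-1)$-curve. Distinct exceptional classes pair non-negatively, so $C=e$. Applied to any marked pair, this proves surjectivity.

Given a deformation between two pairs, choose a generic path $J_t$ whose ends make the two given spheres in class $e$ holomorphic. By the same argument there is a unique embedded $J_t$-sphere in class $e$ for every $t$. These spheres are regular \cite{HLS}, so they form a smooth family. By (J1) this family extends the deformation, which proves injectivity.
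\end{proof}

\begin{lemma}\label{lem:moves}
\begin{enumerate}[nosep]
\item Admissible blowups and blowdowns induce bijections on $\M$.
\item If $C$ is free, then $|\M(X,D)|=|\M(X,D-C)|$. Moreover, $C$ is free in every subdivisor containing it.
\item Suppose $e\in\cE$ pairs to $1$ with two components $C,C'$ and to $0$ with all others, where $C\cdot C'=1$ and $C$ is a $(-2)$-sphere. Then $|\M(X,D)|\le2|\M(X,D-C)|$. If $C'$ is also a $(-2)$-sphere, then $|\M(X,D)|\le2|\M(X,D-C-C')|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add the exceptional sphere to $D$ by Lemma \ref{lem:delete} and blow it down. Shrinking the resulting ball is a deformation. So the inverse operation is a small blowup, which is determined up to deformation by the component of the space of centers. That space is the complement of the divisor, a specified component minus its nodes, or a single node. In each case it is connected.

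A move that is admissible for $D$ is admissible for its subdivisors. So (2) follows from (1) and Lemma \ref{lem:delete}.

In (3), blow down $e$. The images of $C$ and $C'$ meet twice, so there are two possible centers and the induced map on $\M$ is at most two-to-one. Now delete the components among $C,C'$ that have become exceptional, and apply (1).
\end{proof}

A spherical component of square at least $-1$ is free. If $X$ is rational and $b_2(X)\le2$, every spherical component of a divisor made of a section and fibers is free. To see this for a negative section, blow up a point off $D$ and blow down the fiber through it. This raises the square of the section by one. A nonempty divisor of spheres of square at most $-2$ in such an $X$ is a single negative section, so it too has a free component.

By Lemma \ref{lem:moves}(1) and the uniqueness of minimal rational and ruled symplectic manifolds up to deformation \cite{LM}, the set $\M(X,\varnothing)$ is a point.

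\begin{proposition}\label{prop:NM}
$N(D)=|\M(X,D)|$.
\end{proposition}
\begin{proof}
We use two results of McDuff--Opshtein \cite[Theorem 1.2.12, Lemma 1.2.11]{MO}. They concern paths of symplectic forms that are nondegenerate on the components of a divisor in a rational or ruled manifold.
\begin{enumerate}[nosep,label=(\alph*)]
\item Such a path with cohomologous ends can be replaced by one with the same ends and constant cohomology class.
\item Let $a$ be an integral class with $a^2>0$ and nonzero Seiberg--Witten invariant, non-negative on $\cE$ and on the components. Then there is such a path starting at $\omega$ in the classes $[\omega]+ta$, $t\ge0$.
\end{enumerate}
Suppose two homologous divisors in $(X,\omega)$ give the same element of $\M$. By (a) and Moser's argument, after applying an element of $\mathrm{Symp}_h$ they are joined by a path of symplectic divisors in $(X,\omega)$. Symplectic isotopy extension then puts them in one orbit, as in \cite{LMak,LMN}.

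Conversely, every element of $\M(X,D)$ is represented by some $(X,\omega',D')$ with the identity marking. For small $\varepsilon>0$, the class $[\omega]-\varepsilon[\omega']$ is a positive combination of classes as in (b). Inflating and rescaling, we may assume $[\omega']=[\omega]$. By (a) for the empty divisor, we may then assume $\omega'=\omega$.
\end{proof}

\subsection{Affine-ruled pairs}

\begin{proposition}\label{prop:ruled}
If some fiber class has $F\cdot D\le1$, then $N(D)=1$. Such a class exists if $X$ is irrational and $\kappa=-\infty$.
\end{proposition}
\begin{proof}
The divisor consists of components of fibers and at most one section. Take a $(-1)$-curve in a singular fiber, and delete it if it belongs to $D$. It meets at most two other components of the fiber, and these are disjoint. If it meets two, it has multiplicity at least two and misses the section. So it is admissible, and we blow it down.

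Repeating this and deleting smooth fibers, we reach an $S^2$-bundle $\pi$ in which $D$ is empty or a section. Two such marked pairs are identified by a fiber-preserving diffeomorphism. After adding to both forms a large multiple of $\pi^*\sigma$, with $\sigma$ an area form on the base, linear interpolation is a deformation.

Now let $X$ be ruled over a surface of genus $g>0$, and let $D_h$ be the horizontal part of $D$. Its components have positive genus, so $D_h\cdot(K+D_h)\ge0$. If $F\cdot D\ge2$, the wall crossing number $(F\cdot D-1)^g$ of $K+D_h$ is nonzero \cite{LL}. Then $K+D_h$ is effective, so $\alpha\cdot(K+D)\ge0$, contrary to Definition \ref{def:kappa}.
\end{proof}

From now on $X$ is rational.

\subsection{Covers of divisor complements}
For a negative definite divisor $R$ of spheres, let $\Z R\subseteq H_2(X)$ be the lattice it spans. Then $H_1(X\setminus R)$ is the cokernel of $H_2(X)\to\mathrm{Hom}(\Z R,\Z)$. It is dual to the torsion subgroup of $H_2(X)/\Z R$.

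\begin{lemma}\label{lem:cover}
Let $R$ be a disjoint union of Hirzebruch--Jung strings and $ADE$ configurations, and let $W$ be the complement of a small neighborhood of $R$. Let $G\subseteq W$ be a connected symplectic divisor supporting an effective nef class $\Theta$ with $\Theta^2>0>K\cdot\Theta$.

Then every connected finite cover $\widehat W$ of $W$ embeds in a closed symplectic manifold $\widehat X$ with $b_2^+=1$ and $b_1(\widehat X)=b_1(\widehat W)$. The preimage of $G$ in $\widehat W$ is connected. Consequently $H_1(G)\to H_1(W)$ is onto, and $\Z R$ is primitive if $G$ is a tree of spheres.
\end{lemma}
\begin{proof}
The neighborhood can be taken convex, with boundary the standard contact links of the corresponding quotient singularities \cite{GaS,PS}. Each boundary component of $\widehat W$ is again such a link, or the standard $S^3$. Filling it with a small resolution or ball gives $\widehat X$.

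On each connected component of the preimage of $G$, the class $\Theta$ lifts to a class $\widehat\Theta$ with $\widehat\Theta^2>0>K_{\widehat X}\cdot\widehat\Theta$. This class is nef for a tame structure making the preimage holomorphic. If $b_2^+(\widehat X)>1$, then $K_{\widehat X}$ is effective \cite{T}, a contradiction. So $b_2^+(\widehat X)=1$, and there cannot be two disjoint lifts. For the last assertion, use the cover defined by the cokernel of $H_1(G)\to H_1(W)$.
\end{proof}

\section{Reduction to full divisors}\label{sec:full}

In this section and the next, $(X,\omega,D)$ is as in Theorem \ref{thm:structure} and has no free component. By (J2), $D$ is a forest of spheres. All of them have square at most $-2$. We perform admissible blowdowns for as long as we can while keeping $\kappa=-\infty$.

\begin{proposition}\label{prop:full}
The divisor $D$ is full and negative definite. Let $\Delta=\sum\delta_CC$ be the rational combination of its components such that
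\[
P:=-(K+\Delta)
\]
is orthogonal to each of them. Then $\Delta\ge0$, $P^2>0$, and $P$ is positive on every curve not in $D$.
\end{proposition}
\begin{proof}
We have $b_2(X)\ge3$, since no component is free. Choose $\alpha$ on an extremal ray of the nef cone with $\alpha\cdot(K+D)<0$.

Suppose a $(-1)$-curve $E$ is orthogonal to $\alpha$. It is not admissible, since otherwise $\alpha$ would descend to the blowdown. So $E$ meets some connected component of $D$ twice, or meets three of them. This gives a cycle $G$ or a divisor $G$ as in \eqref{eq:triple}. Then $K+G$ is effective, whereas $\alpha\cdot(K+G)\le\alpha\cdot(K+D)<0$. Hence there is no such $E$.

If $\alpha^2=0$, apply (J3) to $\alpha$ itself. As $K\cdot\alpha<0$, this produces a $(-1)$-curve orthogonal to $\alpha$. So $\alpha^2>0$. Near $\alpha$ the nef cone is cut out by the finitely many curves orthogonal to $\alpha$, and by extremality these span $\alpha^\perp$. They form a full negative definite subdivisor $D_0$.

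Define $\Delta$ and $P$ using $D_0$. Then $\Delta\ge0$, because $K$ is non-negative on the components. Also $P$ is a positive multiple of $\alpha$, because $K\cdot\alpha<0$. A curve $C$ outside $D_0$ has $K\cdot C=-P\cdot C-\Delta\cdot C<0$, so it is not a component of $D$. Thus $D=D_0$.
\end{proof}

Call $P\cdot Z$ the \emph{degree} of a class $Z$. Degrees lie in a discrete set. Let $m$ be the least degree of a $(-1)$-curve, and call $(-1)$-curves of degree $m$ \emph{minimal}. Put
\[
p=P^2=-P\cdot K,\qquad Q=P+mK,\qquad k_C=K\cdot C=-C^2-2\quad(C\subseteq D).
\]
By (J3), $Q$ is nef. Since $K$ is negative on curves outside $D$, each of them has degree at least $m$. Every $(-1)$-curve $L$ satisfies
\begin{equation}\label{eq:LDelta}
L\cdot\Delta=1-P\cdot L\le1-m<1 .
\end{equation}

\begin{lemma}\label{lem:noadm}
Every $(-1)$-curve $E$ has $E\cdot C>k_C$ for some component $C$. Consequently no exceptional class is admissible.
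\end{lemma}
\begin{proof}
Write $E=\lambda P-Z$ with $Z$ supported on $D$. Then $\lambda>0$, and $Z\ge0$ because $Z\cdot C\le0$ for all components $C$. From $(K-E)\cdot E=0$ and $(K-E)\cdot P<0$ we get $(K-E)\cdot Z<0$. This is the first assertion. An admissible class would therefore meet a $(-2)$-component, which would then be free.
\end{proof}

\begin{lemma}\label{lem:degreeone}
Suppose $K^2=1$ and all components are $(-2)$-spheres. Then every connected component of $D$ is $A_1$ or $A_2$, and some minimal curve meets it twice.
\end{lemma}
\begin{proof}
Here $P=-K$, so all $(-1)$-curves are minimal. Let $\theta$ be the highest root of a connected component. The class $-K-\theta$ is exceptional, and meets $D$ as the extra vertex of the extended Dynkin diagram does. It is admissible except in types $A_1$ and $A_2$.
\end{proof}

We will often estimate the coefficients $\delta_C$. They can only increase when the graph is enlarged or a self-intersection is lowered. For a $(-b)$-sphere with chains of $j_1,j_2,\dots$ $(-2)$-spheres attached, and nothing else,
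\[
\delta=\frac{b-2}{b-\sum_i j_i/(j_i+1)},
\]
and the coefficients decrease arithmetically to zero along each chain. The values we need are
\begin{gather*}
[3]:\tfrac13,\qquad [3,2]:(\tfrac25,\tfrac15),\qquad [3,2,2]:(\tfrac37,\tfrac27,\tfrac17),\qquad [3,2,2,2]:(\tfrac49,\tfrac39,\tfrac29,\tfrac19),\\
[4]:\tfrac12,\qquad [4,2]:(\tfrac47,\tfrac27),\qquad [4,2,2]:(\tfrac35,\tfrac25,\tfrac15),\qquad [2,3,2]:(\tfrac14,\tfrac12,\tfrac14),\qquad [2,4,2]:(\tfrac13,\tfrac23,\tfrac13).
\end{gather*}
All coefficients of $[3,3]$ and $[3,2,3]$ equal $\frac12$.

\section{Exceptional spheres of minimal degree}\label{sec:min}

By Lemma \ref{lem:noadm}, a minimal curve meets some connected component of $D$ twice, or meets at least three of them. We show that the first alternative gives the cyclotomic pairs, and then that it always occurs.

\subsection{Minimal curves closing a cycle}

\begin{proposition}\label{prop:cycle}
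If a minimal curve $E$ meets a connected component of $D$ twice, then the pair is cyclotomic.
\end{proposition}
\begin{proof}
Choose a string $T\subseteq D$ that closes up with $E$ to a cycle. The class $K+E+T$ is effective of degree $m-p<m$, so it is supported on $D$. It is non-negative on every component of $D$. By negative definiteness,
\[
K+E+T=0 .
\]
Pairing with $E$ and with the other components shows that $E\cdot T=2$, and that $R=D-T$ consists of $(-2)$-spheres disjoint from $E\cup T$. By Lemma \ref{lem:noadm}, $T$ is $[2]$, $[3]$ or $[2,b]$.

Blow down $E$, and in the last case also the $(-2)$-sphere of $T$. We obtain a manifold $Y$ with a nodal anticanonical sphere, of square $d=2$, $1$ or $5-b$ respectively. Since $R$ is full in $Y$ and orthogonal to $K_Y$, we have $d>0$. So $\Z R$ has finite index in $\Lambda=K_Y^\perp\cong E_{9-d}$.

Apply Lemma \ref{lem:cover} with $G=E\cup T$ and $\Theta$ the pullback of $-K_Y$. It shows that $\Lambda/\Z R$ is cyclic, so $\Z R$ is the kernel of one character of $\Lambda$. By \cite{BdS}, $R$ is then obtained by removing one vertex from the extended Dynkin diagram:
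\begin{align*}
d=3:&\quad E_6,\ A_1+A_5,\ 3A_2;\\
d=2:&\quad E_7,\ A_1+D_6,\ A_2+A_5,\ A_7,\ A_1+2A_3;\\
d=1:&\quad E_8,\ A_1+E_7,\ A_2+E_6,\ A_3+D_5,\ D_8,\ A_8,\ A_1+A_7,\ 2A_4,\ A_1+A_2+A_5 .
\end{align*}
If $T$ is $[2]$ or $[2,2]$, Lemma \ref{lem:degreeone} leaves only $\cZ_3$. So assume $T$ is $[2,3]$, $[2,4]$ or $[3]$.

The exceptional classes $\ell$ of $Y$ correspond to the weights of the $56$-dimensional representation of $E_7$, or to the roots of $E_8$. The highest weight of a summand of the restriction to $R$ gives a class $\ell$ whose intersection numbers with $R$ are its Dynkin labels. In $X$, the class $\ell$ meets $T$ once, so it is admissible if that weight is fundamental.

For $d=2$ this happens for $E_7$, $A_1+D_6$, $A_2+A_5$ and $A_7$, using the summands $56$, $(1,32)$, $(1,20)$ and $28$. For $d=1$ it happens for $A_8$ and $A_1+A_7$, using $84$ and $(1,70)$. It also happens whenever $d=1$ and $R$ has a factor of type $D$ or $E$, using the adjoint representation of that factor.

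Besides the cyclotomic types, only $R=A_1+A_2+A_5$ with $T=[3]$ remains. Write $A_5=a_1\cup\dots\cup a_5$ and $A_1=a_0$. The summand $(2,1,20)$ gives a class $\ell$ meeting just $a_0$ and $a_3$. Then
\begin{equation}\label{eq:conic}
2\ell+a_0+a_3-E
\end{equation}
is exceptional and meets $D$ just in $a_2$ and $a_4$. It is admissible, which excludes this case.
\end{proof}

For the rest of this section we assume, for a contradiction:
\begin{center}
$(*)$\quad every minimal curve meets at least three connected components of $D$, each once.
\end{center}
Fix a minimal curve $E$. It meets a $(-2)$-component by Lemma \ref{lem:noadm}.

\subsection{Minimal curves in a fiber}

\begin{proposition}\label{prop:fiber}
The curve $E$ meets exactly one $(-2)$-component $A$. The maximal connected configuration of $(-2)$-components containing $A$ is a chain with $A$ at one end.
\end{proposition}
\begin{proof}
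Otherwise there is a fiber class
\[
F=2E+2A_1+\dots+2A_j+C_1+C_2\qquad(j\ge0)
\]
made of $E$ and $(-2)$-components. Since $Q\cdot F=0$, the light cone lemma gives $Q=m\mu F$ with $\mu\ge0$. So $k_C=\mu\,F\cdot C$ for every component $C$. In particular, vertical components are $(-2)$-spheres and vertical $(-1)$-curves are minimal.

Let $\sigma$ denote the number of $(-1)$-curves in a singular fiber. Fullness and (J4) give
\begin{equation}\label{eq:count}
\sum_{\text{singular fibers}}(\sigma-1)=\#\{\text{horizontal components}\}-1 .
\end{equation}
By $(*)$, $E$ meets a horizontal component $C$, and $F\cdot C=2$. We claim that $C$ is the only horizontal component and that $K^2\le2$.

Suppose $\mu=0$. Then all components are $(-2)$-spheres, $P=-K$, and $K^2\ge2$ by Lemma \ref{lem:degreeone}. The projection of $E$ to $K^\perp$ has square $-1-1/K^2$. Each connected component met by $E$ contributes at most $-\frac12$ to this number, with equality only for $A_1$. So $K^2=2$ and $E$ meets three isolated spheres. The claim follows.

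Suppose $\mu>0$, so that $k_C=2\mu$. Pairing $Q=m\mu F$ with $P$ and with $K$, and using $P\cdot F=2m$, we find
\[
K^2=-k_C\,\frac{1-2m}{1-m},\qquad F\cdot\Delta=2-2m .
\]
If $k_C=1$, then $m\le\frac23$, and integrality of $K^2$ gives $m\in\{\frac12,\frac23\}$. So $K^2\le1$ and $F\cdot\Delta\le1$. Every horizontal component has even intersection with $F$ and contributes at least $\frac23$ to $F\cdot\Delta$. So there is only one.

If $k_C\ge2$, then $m\le\frac12$ and $K^2\le0$. A component meeting $F$ at least twice contributes at least $1$ to $F\cdot\Delta$, so all other horizontal components are sections. Each section meets $C_1$ or $C_2$ and contributes at least $\frac25$, so there are at most two. Two sections would force $\mu=1$ and $m\le\frac1{10}$, giving $-2<K^2<-1$. If there is one section, \eqref{eq:count} gives a fiber $[1,2,\dots,2,1]$. As $F\cdot D=3$, one of its ends meets $D$ at most twice, contrary to $(*)$. This proves the claim.

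By \eqref{eq:count} and $(*)$, every singular fiber is now $[2,1,2]$, with $C$ meeting its middle curve. As $K^2\le2$, there are at least three of them. Choose two that do not contain $E$. The sum of their four $(-2)$-spheres is divisible by $2$. These spheres are disjoint from the tree $E\cup C_1\cup C_2\cup C$, which supports the nef class $iF+C$ for large $i$. This contradicts Lemma \ref{lem:cover}.
\end{proof}

\subsection{Minimal curves resolving a cusp}

\begin{proposition}\label{prop:cusp}
Assumption $(*)$ is impossible.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:fiber} and \eqref{eq:LDelta}, $E$ meets exactly three components $A,B,C$, and
\[
A^2=-2,\qquad B^2=-3,\qquad C^2=-2-k\quad\text{with }k\in\{1,2,3\}.
\]
Put $d=4-k$ and
\[
s=\delta_A+\delta_B+\delta_C=1-m,\qquad G=2E+A+B+C,\qquad \Theta=6E+3A+2B+C .
\]
The class $\Theta$ is orthogonal to $E,A,B$, and $\Theta\cdot C=\Theta^2=-K\cdot\Theta=d$. So it is nef. Call another component of $D$ a \emph{neighbor} if it meets $A\cup B\cup C$, and \emph{remote} otherwise. Let $r$ be the number of neighbors.

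\step{1} \emph{The class $\Gamma=K+G$ is zero or is a $(-1)$-curve disjoint from $G$.}

This class is effective, and it is orthogonal to $E,A,B,C$ and hence to $\Theta$. So each component of a representative has negative square, and is one of $E,A,B$ or is disjoint from $G$. The part supported on $E\cup A\cup B$ is orthogonal to these three curves, so it vanishes.

The degree of $\Gamma$ is $2m-p<2m$. So $\Gamma=L+Z$, where $Z$ is supported on $D$ and $L$ is zero or a $(-1)$-curve. From $\Gamma\cdot L=K\cdot L=L^2$ we get $Z\cdot L=0$. Then $Z^2=\Gamma\cdot Z=K\cdot Z\ge0$, so $Z=0$.

\step{2} \emph{We have $\Gamma\ne0$ and $r\ge1$. If $r=1$, the neighbor is not a $(-2)$-sphere.}

For a component $U\ne A,B,C$,
\begin{equation}\label{eq:Gamma}
\Gamma\cdot U=\begin{cases}k_U+1&\text{if $U$ is a neighbor},\\ k_U&\text{if $U$ is remote}.\end{cases}
\end{equation}
By \eqref{eq:LDelta}, a remote $U$ has $k_U\le1$. At most two have $k_U=1$, and these are disjoint. So after blowing down $\Gamma$, the remote components form an $ADE$ configuration $R$ disjoint from the tree $G$. By Lemma \ref{lem:cover}, $\Z R$ is primitive.

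Blow down $E,A,B$ as well, to get $Y$ with $K_Y=-\Theta$. Then $\Z R\subseteq K_Y^\perp\cong E_{9-d}$. By fullness, $R$ has $9-d-r$ components if $\Gamma=0$, and $10-d-r$ otherwise. In the first case $r=0$ by \eqref{eq:Gamma}. In the second, $r\ge1$.

Suppose $\Gamma=0$ or $r=1$. Then $R$ is a system of simple roots of $E_{9-d}$. In a suitable basis $h,e_1,\dots,e_{9-d}$ of $H_2(Y)$, it consists of $h-e_1-e_2-e_3$ and the classes $e_i-e_{i+1}$. Each of $e_{9-d}$, $h-e_1$ and $h$ meets $R$ exactly once, and is the only class in its Weyl orbit that is non-negative on $R$. If $\Gamma=0$, the class $e_{9-d}$ is admissible in $X$, which is impossible.

Now let $r=1$, and suppose the neighbor $V$ is a $(-2)$-sphere. According as $V$ meets $C$, $B$ or $A$, its image in $H_2(Y)\subseteq H_2(X)$ is
\[
V+\Gamma,\qquad V+\Gamma+2E+A+B,\qquad V+\Gamma+3E+2A+B .
\]
The first class is exceptional. The other two are nef sphere classes of squares $0$ and $1$. By Cremona reduction, these classes lie in the three Weyl orbits above. The image of $V$ is non-negative on $R$, so it meets $R$ once:
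\[
\sum_{U\text{ remote}}(V\cdot U+k_U)=1 .
\]
Hence $\Gamma$ meets $V$ and at most one other component, which is disjoint from $V$. So $\Gamma$ is admissible, a contradiction.

From now on $K=\Gamma-G$ and $K^2=-k$.

\step{3} \emph{Every neighbor is a $(-2)$-sphere. Hence $r\ge2$.}

Let $U$ be a neighbor with $k_U\ge1$. By \eqref{eq:Gamma} and \eqref{eq:LDelta}, $k_U=1$, $\Gamma\cdot U=2$ and $\delta_U<\frac12$. So $U$ meets $A$ and no other component, and $\delta_U\ge\frac25$, $\delta_A\ge\frac15$. Then $s<1$ forces $k=1$.

Any other component meeting $\Gamma$ has coefficient less than $\frac15$, so it could only be a second neighbor of $A$. That would give $\Gamma\cdot\Delta\ge\frac67+\frac17$. So there is none, and by Step 2
\[
D=(U\cup A)\sqcup B\sqcup C\sqcup R,\qquad R=E_6 .
\]

A primitive nondegenerate sublattice of corank one in a unimodular lattice has cyclic discriminant group. The $3$-part of the discriminant group of $\Z D$ is not cyclic. So there is a nontrivial relation $\beta B+\gamma C+\rho\in3H_2(X)$ with $\rho\in\Z R$. The string $U\cup A$ does not occur in it, because its determinant is $5$. Pairing with $E$ gives $\gamma\equiv-\beta\pmod3$. We have $\beta\not\equiv0$ because $\Z R$ is primitive, and $\rho\not\equiv0$ because $(B-C)^2=-6$.

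Let $W$ be the complement of a neighborhood of $B\cup C\cup R$. It has $b_2=3$ and Euler characteristic $2$. The relation defines a triple cover $\widehat W$ with three boundary components. Apply Lemma \ref{lem:cover} to $\Gamma\cup U$ and the class $2\Gamma+U$. It shows that this cycle lifts to a cycle of six spheres.

Blowing down the lifts of $\Gamma$ gives a triangle of $(-1)$-spheres. So $\widehat X$ is rational or ruled \cite{Mc}. It is rational, since spheres support a class of positive square. Therefore $b_1(\widehat W)=0$ and $b_3(\widehat W)=2$, so $b_2(\widehat W)=7$. Each of the two nontrivial eigenspaces of the deck group on $H_2(\widehat W;\mathbb C)$ thus has dimension $2$.

However, for a primitive cube root of unity $\zeta$, the lifts of $A,U,\Gamma$ give three vectors in the $\zeta$-eigenspace with Hermitian Gram matrix
\[
\begin{pmatrix}-2&1&0\\1&-3&1+\zeta\\0&1+\bar\zeta&-1\end{pmatrix}.
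\]
Its determinant is $-3$, a contradiction.

\step{4} \emph{We have $k\le2$ and $r=2$, and the two neighbors are attached to different curves. Exactly one remote component $U$ is a $(-3)$-sphere.}

Let $x$ be the sum of the coefficients of the remote $(-3)$-spheres. Then
\begin{equation}\label{eq:p}
p=K^2+K\cdot\Delta=\delta_B+k\delta_C+x-k .
\end{equation}
Since $p>0$ and $s<1$, there is a remote $(-3)$-sphere $U$. For two neighbors $V_1,V_2$, the class $K+2\Gamma+V_1+V_2+U$ is effective. Pair it with the nef class $Q$, using
\[
Q\cdot K=-p-km,\qquad Q\cdot\Gamma=m-p,\qquad Q\cdot V_i=0,\qquad Q\cdot U=m .
\]
If there is a third neighbor, we may also use it in place of $U$. We obtain
\begin{equation}\label{eq:key}
3p\le(3-k)m,\qquad\text{and}\qquad 3p\le(2-k)m\ \text{ if }r\ge3 .
\end{equation}
So $k\le2$. By Proposition \ref{prop:fiber}, $A$ has at most one neighbor, so $B\cup C$ has at least one.

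If $k=2$, then $r=2$. The first inequality gives $4\delta_B+7\delta_C+3x\le7$. Here $4\delta_B+7\delta_C>5$, so $x<\frac23$ and $U$ is unique. Two neighbors on $B$, or two on $C$, would give $s\ge1$.

If $k=1$, the first inequality reads
\begin{equation}\label{eq:five}
5(\delta_B+\delta_C)+3x+2\delta_A\le5 .
\end{equation}
As $\delta_B+\delta_C\ge\frac{11}{15}$, we get $3x+2\delta_A\le\frac43$, so $U$ is unique. If $B\cup C$ has one neighbor, we are done. If it has more, \eqref{eq:five} forces exactly one on each of $B$ and $C$, and equality holds. Then $3p=2m$, so $r=2$ by \eqref{eq:key}.

Note also that $U$ does not meet a neighbor of $B$ or $C$. Otherwise both would have coefficient at least $\frac12$, contrary to $\Gamma\cdot\Delta<1$.

\step{5} \emph{The two neighbors are not attached to $B$ and $C$.}

Suppose they are, and call them $B'$ and $C'$. Then $A$ is isolated in $D$. The strings $B\cup B'$ and $C\cup C'$ are connected components of $D$. This follows from $s<1$ if $k=2$, and from equality in \eqref{eq:five} if $k=1$.

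For the fiber class $F=2\Gamma+B'+C'$, the horizontal components are the sections $B,C$ and the $2$-section $U$. The fiber containing $E$ is a chain $E+A+L$, and $L\cdot U=2$.

A $(-1)$-curve in any remaining fiber has intersection $1$ with $G=\Gamma-K$, so it meets $B$ or $C$. Such a fiber is therefore a chain $[1,2,\dots,2,1]$ running from $B$ to $C$. Neither end is admissible, so both ends meet $U$. Hence $U$ meets no vertical component of $D$, and $x=\frac13$. If $k=2$, then \eqref{eq:p} and $s<1$ give $p<\frac13-\delta_B\le0$. So $k=1$.

Now $D$ has two connected components $[3,2]$, so the $5$-part of its discriminant group is not cyclic. As in Step 3, $H_1(X\setminus D)$ has a character of order $5$. It is trivial on the meridians of $A$ and $U$, whose orders divide $2$ and $3$. Apply Lemma \ref{lem:cover} with $R=D-A-U$, $G=A\cup L\cup U$ and the class $2L+U$. The cycle $L\cup U$ lifts to a cycle of ten spheres in a manifold with $b_2^+=1$.

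Blow down the lifts of $L$. We get a pentagon $u_1,\dots,u_5$ of $(-1)$-spheres, and a lift $a$ of $A$ with $a^2=-1$ that meets only $u_1$ and $u_2$, once each. The classes $a+u_1$ and $u_3+u_4$ have square zero and are orthogonal, so they are proportional. But their pairings with $(u_2,u_5)$ are $(2,1)$ and $(1,1)$. This is a contradiction.

\step{6} \emph{The remaining case.}

Now $A$ has a neighbor $A'$. Exchange the names of $B$ and $C$ if necessary, so that the other neighbor $B'$ meets $B$. Write $B^2=-b$ and $C^2=-c$, so that $b+c=5+k$. By Proposition \ref{prop:fiber}, $A'$ meets at most one further $(-2)$-component $A''$.

The sphere $U$ meets neither $A'$ nor $A''$. If $k=2$, this holds because $\delta_B+\delta_C\ge\frac9{10}$, so that $\delta_A<\frac1{10}$. If $k=1$, then $U$ is not even in the connected component of $A$. Indeed, a chain of $j$ $(-2)$-spheres from $U$ ending at $A$ would give $3x+2\delta_A\ge\frac{3j+5}{2j+3}>\frac43$.

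Consider the fiber class $F=E+A+A'+\Gamma$. Its horizontal components are the sections $B,C,U,B'$, and $A''$ if it exists. As in Step 5, every other singular fiber is a chain $[1,2,\dots,2,1]$. It runs from a curve $L_j$ meeting $B$ to a curve $L_j'$ meeting $C$. Number its components $0,\dots,l_j$, and let $a_j(S)$ be the number of the component met by a section $S$.

For two sections, $-(S-S')^2$ is the sum, over all singular fibers, of the distances between the components they meet. In the fiber $E+A+A'+\Gamma$, the sections $B,C$ are in position $0$, the section $A''$ is in position $2$, and $U,B'$ are in position $3$. Therefore $\sum l_j=b+c$, and
\[
\sum_j|a_j(U)-a_j(B')|=5,\qquad \sum_j|a_j(U)-a_j(A'')|=4,\qquad \sum_j|a_j(A'')-a_j(B')|=3 .
\]
Neither $L_j$ nor $L_j'$ is admissible, so each meets one of $U,B',A''$. If $A''$ does not exist, this gives $b+c=5$, which is false. So $A''$ exists, and $b+c=\frac12(5+4+3)=6$. Thus $k=1$, $\delta_A=0$ and $\delta_C=\frac13$. By \eqref{eq:five}, $s\le\frac45$.

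Comparing with the section $B$ gives $\sum a_j(U)=\sum a_j(A'')=3$ and $\sum a_j(B')=4$. Hence
\[
\sum_j\min\{a_j(A''),a_j(B')\}=2,\qquad \sum_j\min\{a_j(U),a_j(B')\}=\sum_j\min\{a_j(U),a_j(A'')\}=1 .
\]
In every fiber one of the three positions is zero. So in a fiber contributing to the first sum, $L_j$ meets $B$ and $U$. Then \eqref{eq:LDelta} gives $\delta_U\le\frac13$. So $U$ is isolated in $D$, and $a_j(U)\in\{0,l_j\}$ for all $j$.

The other two sums come from two different fibers. In the one contributing to the middle sum, we thus have $a_j(A'')=0$, $a_j(B')=1$ and $a_j(U)=l_j\le2$. If $l_j=1$, then $L_j$ meets only $B$ and $A''$, so it is admissible. If $l_j=2$, the middle sphere meets $B'$ and has coefficient at least $\frac17$. Then
\[
L_j'\cdot\Delta\ge\tfrac13+\tfrac13+\tfrac17>\tfrac45\ge s,
\]
contrary to \eqref{eq:LDelta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
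Combine Propositions \ref{prop:full}, \ref{prop:cycle} and \ref{prop:cusp}.
\end{proof}

\section{Counting cyclotomic pairs}\label{sec:count}

A cyclotomic divisor has at least eight components. So Theorem \ref{thm:structure}, Lemma \ref{lem:moves} and Proposition \ref{prop:NM} give
\begin{equation}\label{eq:seven}
N(D)=1\quad\text{if $\kappa=-\infty$ and $D$ has at most seven components.}
\end{equation}

\begin{proposition}\label{prop:count}
Cyclotomic pairs of all five types exist, and all have $\kappa=-\infty$. They have $N=4$ in type $\cZ_5$ and $N=2$ in the other types.
\end{proposition}
\begin{proof}
Let $E$ be the $(-1)$-curve in class $-K-T$. The class $P=E+T-\Delta$ is a positive combination of curves and is orthogonal to $D$. Since $E\cdot\Delta\in\{0,\frac35,\frac67,\frac23\}$, we have $P^2=P\cdot E>0$. So $P$ is nef and $P\cdot(K+D)<0$, which gives $\kappa=-\infty$.

Define $Y$ and $\Lambda$ as in Proposition \ref{prop:cycle}. The group $\Lambda/\Z R$ is cyclic, and comparing determinants shows that its order is the number $n$ in Definition \ref{def:cyc}.

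\step{1} \emph{Existence and the lower bound.}

The cycle $E\cup T$ carries a loop. If $T$ has two components, their labels orient it. Its class in
\[
H_1(X\setminus R)\cong\mathrm{Hom}(\Lambda/\Z R,\mathbb C^*)
\]
is an invariant on $\M(X,D)$, by Lemma \ref{lem:delete}. In type $\cZ_5^+$ this invariant is defined up to inversion. We show that every faithful character $\varphi$ of $\Lambda/\Z R$ occurs.

Take a nodal plane cubic, and identify its smooth locus with $\mathbb C^*$ so that $1$ is a flex. Choose $t_1,\dots,t_{9-d}\in\mathbb C^*$ with
\[
t_i/t_j=\varphi(e_i-e_j),\qquad (t_1t_2t_3)^{-1}=\varphi(h-e_1-e_2-e_3).
\]
Blow these points up successively on the proper transform of the cubic. We get a weak del Pezzo surface $Y_\varphi$ with a nodal anticanonical curve, on which restriction of line bundles induces $\varphi$. Its $(-2)$-curves form a base of the system of roots in $\ker\varphi$ \cite{Lo}. Reflections in these roots preserve $\varphi$, so we can arrange that this base is $R$. Now blow up the node, and a branch if required. With any K\"ahler form, this is a marked pair of the given type.

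A class in $\Lambda$ has a multiple in $\Z R$. Its line bundle is therefore flat on $Y_\varphi\setminus R$, with finite holonomy given by the duality above. The class of a flat line bundle on a nodal rational curve is its holonomy around the loop. So the invariant of our pair is $\varphi$, up to an inversion fixed by conventions. Counting faithful characters gives $N\ge4$ for $\cZ_5$ and $N\ge2$ for the other types.

\step{2} \emph{The upper bound.}

We use Lemma \ref{lem:moves}(3) and \eqref{eq:seven}. In type $\cZ_3$, the curve $E$ meets two adjacent $(-2)$-spheres, and six components remain after deleting them. So $N\le2$.

In type $\cZ_5^+$, write one of the strings $A_4$ as $a_1\cup\dots\cup a_4$, and put $\ell=-K_Y-\sum a_i$. The exceptional class $2\ell+a_1+a_4-E$ meets $D$ just in $a_2$ and $a_3$. Seven components remain after deleting them. So $N\le2$.

In types $\cZ_4$, $\cZ_5$ and $\cZ_6$, let $C$ be the $(-2)$-sphere of $T$. Then $N(D)\le2N(D-C)$. The curve $E$ is admissible for $D-C$, and we blow it down.
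\begin{itemize}[nosep]
\item In type $\cZ_5$ we obtain $\cZ_5^+$. So $N(D)\le4$.
\item In type $\cZ_4$ we obtain $2A_1+2A_3$ with $K^2=1$. For a highest root $\theta$ of $A_3$, the class $-K-\theta$ is admissible. So one of the eight components is free, and $N(D-C)=1$.
\item In type $\cZ_6$ we obtain $A_1+A_2+A_5+[3]$. The class \eqref{eq:conic} makes two of the nine components free, and $N(D-C)=1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ruled} we may assume that $X$ is rational. Delete free components one at a time until none is left, and call the result $D_*$. Then $N(D)=N(D_*)$. By Theorem \ref{thm:structure}, $D_*$ is empty or blows down to a cyclotomic divisor. So $N(D)$ is $1$, $2$ or $4$, according to the type of $D_*$.

It remains to see that $D_*$ detects what $D$ contains. By Lemma \ref{lem:moves}(2), every subdivisor $D_0$ has $N(D_0)=N(D_0\cap D_*)$. If $D_*$ is empty, this number is $1$, so $D$ contains no cyclotomic type. Now suppose $D_0$ can be turned into type $\cZ_5$. A divisor with $\kappa=-\infty$ and at most nine components has $N\le2$. So $D_0\cap D_*$ has ten components and equals $D_*$. Hence $N(D)=4$.
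\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yes}]
The last two cases are \eqref{eq:seven} and Proposition \ref{prop:ruled}. If $D$ is connected, the construction of affine rulings in \cite[Section 1.2]{LN25} gives, after blowups, a fiber class meeting the transform of $D$ at most once. These blowups are admissible because $D$ has no cycles. Now apply Proposition \ref{prop:ruled}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no}]
A divisor of type $\cZ_5^+$ is a full union of three Hirzebruch--Jung strings. Inflate along a multiple of $P$ until $[\omega]\cdot(K+D)<0$. Then perturb $\omega$ so that its periods on a basis of $H_2(X)$ are linearly independent over $\mathbb Q$. Every symplectomorphism now acts trivially on homology, and the components have distinct areas. Since $N(D)=2$, the first assertion follows.

For the second, make a small blowup at one smooth point of each component, keeping the periods independent. This preserves $N(D)$ and the area inequality. The fundamental group of the complement is normally generated by meridians, and each meridian now bounds a disk in an exceptional sphere.
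\end{proof}

\end{document}
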